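\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{\it Example}
\newtheorem{remark}{\it Remark}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Computing the sum of sources over a multiple access channel by reusing source letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the computation of the sum of two sources over an arbitrary multiple access channel (MAC). Padakandla and Pradhan gave a sufficient condition based on nested coset codes. We enlarge it by letting each source letter act directly on several channel uses, which adds a nonnegative term to their rate. Consider a doubly symmetric binary source and a binary MAC whose output depends only on the sum of its inputs. We show that a source code followed by a computation channel code, even a multi-letter one, cannot exceed the symmetric capacity. When this is below the Shannon capacity, the new rate exceeds it at every crossover probability in $(0,1/2)$, and tends to the Shannon capacity as the crossover probability vanishes. On larger alphabets the gain approaches a factor of two, the most that is possible for these sources. For independent uniform sources, we gain the same factor over the single-letter compute-forward rates. Finally, we add a layer of unstructured codes.
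\end{abstract}

\section{Introduction}
Two transmitters observe sources over a finite field and share a MAC, and the receiver wants only their sum. The established approach splits this task in two. A K\"orner--Marton (KM) code \cite{KM} replaces each source by a linear hash, and a channel code delivers the sum of the hashes. Nazer and Gastpar \cite{NG} supplied such a channel code for linear MACs, known as linear computation coding (LCC). Padakandla and Pradhan \cite{PP} treated every MAC by means of nested coset codes. They proved that the sum is computable if
\begin{equation}\label{eq:PP}
H(S_1\oplus S_2)<\min\{H(V_1),H(V_2)\}-H(V_1\oplus V_2|Y)
\end{equation}
for some independent auxiliary inputs $V_1,V_2$. They also added an unstructured layer in the manner of Ahlswede and Han \cite{AH}.

Later work has refined both halves. Lim et al.\ \cite{Lim} allowed unequal rates and simultaneous decoding. Sen, Lim and Kim \cite{Sen} showed that, for sums matched to the channel, optimal decoding extracts nothing more from that ensemble. Quasi group codes \cite{QGC} handle prime-power cyclic groups, and Sohail et al.\ \cite{Sohail} extend the layered scheme to embedded functions and classical-quantum channels. On the source side, Tsujino and Watanabe \cite{TW} recently determined when multi-letter Ahlswede--Han codes improve on Slepian--Wolf codes for binary sums. All these schemes keep the split. The joint source-channel schemes of \cite{CES,MLK} do not, but their codebooks are unstructured.

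The right side of \eqref{eq:PP} is $I(V_1\oplus V_2;Y)$ less a penalty $H(V_1\oplus V_2)-\min_jH(V_j)$. The penalty is the price of a nonuniform sum, and it is charged at every channel use. Is it necessary? We show that it is not, in general. We arrange the channel uses in a grid and place a source letter on each line of the grid. The inputs at a point may depend on all the letters through it. The receiver learns about the letters one direction at a time, and a coset code removes the remaining uncertainty.

Our contribution is threefold. Firstly, Theorem \ref{thm:main} gives a sufficient condition for arbitrary sources and MACs which contains \eqref{eq:PP}. Theorem \ref{thm:general} extends it to contain the layered condition of \cite{PP} as well. Secondly, when the sum of the sources is rarely nonzero, we obtain a single-letter rate with no penalty (Theorem \ref{thm:sparse}). This rate is optimal in the limit for a natural class of binary MACs (Theorem \ref{thm:binary}). Thirdly, we prove that the improvement is strict by bounding the earlier techniques over all choices of their auxiliary variables. Examples \ref{ex:ball} and \ref{ex:indep} show that they can lose half the rate.

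Several ingredients have precedents. Coset codewords chosen to be typical with a sequence known to the encoder appear in the work of Padakandla and Pradhan on the MAC with states \cite{PPstate}. Inputs that depend on both a codeword and the source are the basis of hybrid coding \cite{MLK}. Sparse generator matrices have been used to carry source correlation into a MAC \cite{GZZ}. Our proof of Theorem \ref{thm:sparse} borrows successive decoding with unequal allocation from sparse superposition codes \cite{JB}, and item-by-item tests from group testing \cite{SC}. The hashing argument follows \cite{YAG}. To our knowledge, the resulting conditions and the separations are new.

\section{Preliminaries and problem statement}
\subsection{Notation}
Logarithms are to base 2, $h_b$ is the binary entropy function, and $|x|$ is the Hamming weight of a vector $x$. An underline denotes a pair, as in $\ul X=(X_1,X_2)$. We write $Z=S_1\oplus S_2$ and $V=V_1\oplus V_2$. For an index set $\cJ$, $U_\cJ=(U_j:j\in\cJ)$, and for rates $r_\cJ=\sum_{j\in\cJ}r_j$. All alphabets are finite.

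\subsection{Problem statement}
The sources are i.i.d.\ with pmf $W_{\ul S}$ on $\cS^2$, where $\cS=\F_q$ and $H(Z)>0$. The MAC $W_{Y|\ul X}$ is memoryless and has no feedback.

\begin{definition}
A $(k,n)$ code has encoders $\cS^k\to\mathcal X_j^n$, $j=1,2$, and a decoder $\cY^n\to\cS^k$ which estimates $Z^k$. A ratio $\lambda$ is achievable if there are $(\lceil\lambda n\rceil,n)$ codes whose error probability tends to zero as $n\to\infty$. Its rate is $R=\lambda H(Z)$. The suprema of the achievable ratios and rates are $\lambda^*$ and $R^*$.
\end{definition}

The sum is computable in the sense of \cite{PP} if $\lambda=1$ is achievable, and hence if $H(Z)<R^*$. We read the conditions of \cite{PP} with strict inequalities, as in the proof given there. Fano's inequality gives $R^*\le\max_{p_{\ul X}}I(\ul X;Y)$. We write DSBS($p$) for uniform binary sources with $P(Z=1)=p$.

\subsection{Nested coset coding and its limits}
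The layered code of \cite[Theorem 2]{PP} delivers two private indices at rates $R_1,R_2$ and a sum of indices at rate $R_0$. For a pmf $p_{U_1V_1X_1}p_{U_2V_2X_2}$, with $\mathcal H=\min_jH(V_j|U_j)$, its constraints are
\begin{align}
R_\cJ&<\textstyle\sum_{j\in\cJ}H(U_j)-H(U_\cJ|U_{\cJ^c},V,Y),&&\emptyset\ne\cJ\subseteq\{1,2\},\label{eq:L1}\\
R_0+R_\cJ&<\mathcal H+\textstyle\sum_{j\in\cJ}H(U_j)-H(U_\cJ,V|U_{\cJ^c},Y),&&\cJ\subseteq\{1,2\}.\label{eq:L2}
\end{align}
The source code uses a Markov chain $T_1-S_1-S_2-T_2$. It needs $R_\cJ>I(T_\cJ;S_\cJ|T_{\cJ^c})$ and $R_0>H(Z|\ul T)$. Time sharing is allowed on both sides.

For independent uniform sources, any source code needs $R_0+R_j\ge R$ for $j=1,2$. Adding \eqref{eq:L2} for $\cJ=\emptyset$ and $\cJ=\{1,2\}$ then gives
\begin{equation}\label{eq:single}
2R\le I(\ul U;Y)+H(V_1|U_1)+H(V_2|U_2)-2H(V|\ul U,Y).
\end{equation}
The two-user regions of \cite{Lim,Sen} satisfy \eqref{eq:single} with $\ul U$ or $\ul V$ constant. The classical case of \cite{Sohail} satisfies it too.

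Our second bound does not depend on a single-letter formula. Call a scheme \emph{separated} if each encoder compresses its source to an index and transmits a codeword for that index, and the index rates have the following property. Some channel code at these rates, when fed independent uniform indices, lets the receiver recover either index once the other is revealed. Any code that delivers a sum of indices or of codewords has this property. Thus LCC, the schemes of \cite{PP,Lim,Sen,QGC,Sohail}, and all their multi-letter extensions are separated, whatever source code precedes them. Put
\[
\Sigma=\max_{p_{X_1}p_{X_2}}\big[I(X_1;Y|X_2)+I(X_2;Y|X_1)\big].
\]

\begin{lemma}\label{lem:sep}
If $H(S_1|S_2)=H(S_2|S_1)=H(Z)$, then every separated scheme has $R\le\Sigma/2$, and some separated scheme approaches a rate of at least $R^*/2$.
\end{lemma}
\begin{IEEEproof}
Given $S_2^k$, the output determines $S_1^k$ with high probability and depends on it only through the first index. So that index has rate at least $\lambda H(S_1|S_2)=R$, up to $o(1)$. The usual MAC converse bounds its rate by $\frac1n\sum_tI(X_{1t};Y_t|X_{2t})+o(1)$, with independent inputs. Adding the bounds for the two users gives $2R\le\Sigma$.

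Let $C_j$ be the capacity from user $j$ with the other input held at its best value. Revealing the other source to the receiver shows that $R^*\le\min\{C_1,C_2\}$. Sending the two KM hashes by time division approaches $C_1C_2/(C_1+C_2)\ge\frac12\min\{C_1,C_2\}$.
\end{IEEEproof}

\section{Coset codes on a grid for computing the sum of sources}\label{sec:main}
We first define the test channels and state the main theorem. The proof and the applications follow.

\begin{definition}\label{def:test}
A test channel consists of integers $w\ge0$ and $\ell_1,\dots,\ell_w\ge1$, together with a pmf
\[
p_Q\;\prod_{i=1}^wW_{S_{1i}S_{2i}}\;\;p_{V_1X_1|S_1^wQ}\;p_{V_2X_2|S_2^wQ}\;W_{Y|\ul X}.
\]
Here $S_j^w=(S_{j1},\dots,S_{jw})$, the pairs $(S_{1i},S_{2i})$ are independent source letters, and $V_1,V_2$ lie in a vector space over the prime subfield of $\cS$. Let $Z_i=S_{1i}\oplus S_{2i}$. Call $O_i=(Z^{i-1},Y,Q)$ a \emph{look} at letter $i$, and let $O_i^{[\ell]}$ consist of $\ell$ looks that are conditionally i.i.d.\ given $(S_{1i},S_{2i})$. Define
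\[
\alpha=\min_{j}H(V_j|S_j^w,Q)-H(V|Z^w,Y,Q),
\]
\[
\beta=\sum_{i=1}^w\frac{I(Z_i;O_i^{[\ell_i]})}{\ell_i},\qquad
\rho=\sum_{i=1}^w\frac{H(Z_i|O_i^{[\ell_i]})}{\ell_i},\qquad
\lambda_0=\sum_{i=1}^w\frac1{\ell_i}.
\]
\end{definition}

\begin{thm}\label{thm:main}
For every test channel with $\rho<\alpha$,
\[
R^*\ge\alpha+\beta .
\]
In particular, the sum of the sources is computable over the MAC if $H(S_1\oplus S_2)<\alpha+\beta$ for such a test channel.
\end{thm}

For $w=0$ and constant $Q$ this is \eqref{eq:PP}. Note that $\beta+\rho=\lambda_0H(Z)$, so the theorem also gives $R^*\ge\lambda_0H(Z)$.

The strategy is as follows. Each channel use sees $w$ source letters, and a letter in position $i$ is seen by $\ell_i$ uses. The letters deliver $\beta$ bits per use directly, and leave at most $\rho$ bits of their sums unresolved. Encoder $j$ also chooses a word of $V_j$'s, typical with its letters, from a coset indexed by a linear hash of its whole source block. This layer delivers $\alpha$ bits per use. It first pays for $\rho$, and what remains carries further source letters.

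The next lemma, proved in Appendix \ref{app:hash}, analyzes the coset layer. It includes variables $\bb U_j$ which are constant until Section \ref{sec:general}.

\begin{lemma}\label{lem:hash}
Let $\ul{\bb S}$ be a block of $k$ source letters, with sum $\bb Z$, and let $\bb Q$ be independent of it. For $j=1,2$, generate $(\bb U_j,\bb V_j,\bb X_j)$ from $(\bb S_j,\bb Q)$ with independent randomness. Here $\bb V_1,\bb V_2$ lie in a vector space over the prime subfield, and $\bb X_j$ is an input for $n$ channel uses, with output $\bb Y$. Put $E_0=(\bb Z,\bb V_1\oplus\bb V_2)$ and $E_j=\bb U_j$. Suppose $r_0,r_1,r_2\ge0$ satisfy, for $j=1,2$,
\begin{equation}\label{eq:cover}
r_0\le H(\bb V_j|\bb S_j,\bb Q),\quad r_j\le H(\bb U_j|\bb S_j,\bb Q),\quad r_0+r_j\le H(\bb U_j,\bb V_j|\bb S_j,\bb Q).
\end{equation}
Suppose also that, for each nonempty $\cJ\subseteq\{0,1,2\}$, the entropy $H(E_\cJ|E_{\cJ^c},\bb Y,\bb Q)$ is zero or less than $r_\cJ$. Then there are $(Nk,Nn)$ codes whose error probability vanishes as $N\to\infty$. Hence $\lambda^*\ge k/n$.
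\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Since $\lambda_0H(Z)<\alpha+\beta$, it suffices to prove $\lambda^*\ge\lambda$ for every $\lambda\ge\lambda_0$ with $\lambda H(Z)<\alpha+\beta$. The last inequality is equivalent to
\[
\rho_\lambda:=\rho+(\lambda-\lambda_0)H(Z)<\alpha .
\]

Index the channel uses by $b$ disjoint copies of the grid $\prod_{i}\{1,\dots,\ell_i\}$, so that $n=b\prod_i\ell_i$. A line in direction $i$ is obtained by fixing, in one copy, every coordinate except the $i$th. There are $n/\ell_i$ such lines. Take $k=\lfloor\lambda n\rfloor\ge\lambda_0n$ source letters, and assign a different letter to each line of each direction. Any remaining letters are unassigned.

At each point, draw a fresh $Q$. Then generate $(V_j,X_j)$ by the test channel, with fresh randomness, from $Q$ and the $w$ letters on the lines through the point. The variables at each point have the pmf of Definition \ref{def:test}. Using bold symbols for the whole block, we get
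\begin{equation}\label{eq:Vent}
H(\bb V_j|\bb S_j,\bb Q)=nH(V_j|S_j^w,Q),\qquad H(\bb V|\bb Z,\bb Y,\bb Q)\le nH(V|Z^w,Y,Q).
\end{equation}

Expand $H(\bb Z|\bb Y,\bb Q)$ by the chain rule, taking the directions in increasing order and the unassigned letters last. For a line in direction $i$, the conditioning includes the look $O_i$ at each of its $\ell_i$ points. Two points of this line differ in coordinate $i$, so no line in another direction contains both. These looks are therefore conditionally i.i.d.\ given the letter on the line. Dropping all other conditioning gives
\begin{equation}\label{eq:Zent}
H(\bb Z|\bb Y,\bb Q)\le\sum_i\frac n{\ell_i}H(Z_i|O_i^{[\ell_i]})+(k-\lambda_0n)H(Z)\le n\rho_\lambda .
\end{equation}

By \eqref{eq:Vent}, \eqref{eq:Zent} and $\rho_\lambda<\alpha$,
\[
H(\bb Z,\bb V|\bb Y,\bb Q)<\min_jH(\bb V_j|\bb S_j,\bb Q).
\]
Apply Lemma \ref{lem:hash} with constant $\bb U_j$, with $r_1=r_2=0$, and with $r_0$ equal to this minimum. It gives $\lambda^*\ge k/n$. Now let $b\to\infty$.
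\end{IEEEproof}

When $Z$ is rarely nonzero, Theorem \ref{thm:main} has a simple limiting form.

\begin{definition}
A random vector $A\in\cS^d$ is a \emph{Poisson sum} if $A=\sum_{a\ne0}\sum_{t=1}^{N_a}c_{a,t}\,a$. Here $a$ ranges over $\cS^d$, each $N_a$ is Poisson with some mean $\nu_a\ge0$, each $c_{a,t}$ is uniform on $\cS\setminus\{0\}$, and all these variables are independent.
\end{definition}

\begin{thm}\label{thm:sparse}
Fix a MAC, a Poisson sum $A\in\cS^d$, and kernels $p_{X_1|A_1}$, $p_{X_2|A_2}$. Let $A_1$ be uniform on $\cS^d$ and independent of $A$, and let $A_2=A\ominus A_1$. For any sequence of sources over $\cS$ with $p=P(Z\ne0)\to0$,
\[
\liminf R^*\ge I(A;Y).
\]
\end{thm}

The proof is in Appendix \ref{app:sparse}. The sum $A$ may be far from uniform, yet no penalty is subtracted. Our first application shows that this rate can be optimal.

\begin{thm}\label{thm:binary}
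Let the sources be DSBS($p$), $0<p\le1/2$. Let the MAC have binary inputs and depend on them only through $X=X_1\oplus X_2$. Let $C$ be the capacity of the channel from $X$ to $Y$, and let $C_u$ be $I(X;Y)$ for uniform $X$.
\begin{enumerate}
\item[(a)] Every separated scheme has $R\le C_u$. For $p=1/2$, $R^*=C_u$.
\item[(b)] If $C>C_u$, then $R^*>C_u$ for every $p<1/2$.
\item[(c)] $R^*\to C$ as $p\to0$.
\item[(d)] Fix $n_0$. Hybrid coding \cite[Theorem 2]{MLK}, applied to supersymbols of $n_0$ channel uses and any number of source letters, gives at most $C_u+o(1)$ as $p\to0$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Parts (a) and (d) are proved in Appendix \ref{app:binary}.

(b) Let $X=a\oplus Z_1\oplus\dots\oplus Z_w$ for a constant $a$. Its bias is $\pm(1-2p)^w$, which is nonzero and can be made arbitrarily small. Mutual information is concave in the input pmf and $C>C_u$. So we can choose $a$ and $w$ with $I_w:=I(X;Y)>C_u$. Take all $\ell_i$ equal to an $\ell$ with $wh_b(p)/\ell<C_u/2$.

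Let $Q=1$ with probability $\theta<1/2$, and $Q=0$ otherwise. If $Q=1$, put $V_j=0$, $X_1=a\oplus\sum_iS_{1i}$ and $X_2=\sum_iS_{2i}$. If $Q=0$, let $X_j=V_j$ be independent uniform bits. Then $\alpha=(1-\theta)C_u>\rho$. Exactly one of $\ell$ looks has $Q=1$ with probability $\ell\theta(1-\theta)^{\ell-1}$. Therefore
\[
\beta\ge\theta(1-\theta)^{\ell-1}\sum_iI(Z_i;Y|Z^{i-1},Q=1)=\theta(1-\theta)^{\ell-1}I_w .
\]
For small $\theta$ this exceeds $\theta C_u$, so $\alpha+\beta>C_u$.

(c) For $d=1$, a Poisson sum has $P(A=1)=(1-e^{-2\nu_1})/2$, which can be any number in $[0,1/2)$. With $X_1=A_1\oplus a$ and $X_2=A_2$, the pmf of $X$ can thus approach any pmf. Theorem \ref{thm:sparse} gives $\liminf R^*\ge C$, and $R^*\le C$ always.
\end{IEEEproof}

For instance, a binary adder modulo 2 followed by a Z-channel with crossover $1/2$ has $C_u=0.3113$ and $C=0.3219$. Part (d) includes the scheme of \cite{CES}. The systematic scheme of \cite{NG} spends a channel use on each source letter, so its rate vanishes with $p$. The gap between $C_u$ and $C$ is small for binary inputs. The next two examples reach the factor of two that Lemma \ref{lem:sep} allows.

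\begin{example}\label{ex:ball}
Let the sources be DSBS($p$) and let $X_1,X_2\in\F_2^d$. The output is $X=X_1\oplus X_2$ if $|X|\le r$, and an erasure otherwise. For fixed $r$, $\log|\cY|=(r+o(1))\log d$ as $d\to\infty$. Appendix \ref{app:ball} shows that $\Sigma\le\log|\cY|+10r+4$. So for every $p$, separated schemes have $R\le\frac12\log|\cY|+5r+2$.

Now let $X_j=A_j$, and let $A$ have i.i.d.\ Bernoulli($\pi$) coordinates with $\pi=(r-r^{2/3})/d$. This is a Poisson sum supported on the unit vectors. Since $P(A=a)\le\pi^{|a|}$, Theorem \ref{thm:sparse} gives
\[
\liminf_{p\to0}R^*\ge H(Y)\ge\E\big[|A|1_{\{|A|\le r\}}\big]\log(1/\pi).
\]
As $d\to\infty$, $|A|$ converges to a Poisson variable of mean $r-r^{2/3}$. Letting $d\to\infty$ and then $r\to\infty$, the new rate is $(1-o(1))\log|\cY|$. This is asymptotically optimal, and twice the rate of any separated scheme.
\end{example}

\begin{example}\label{ex:indep}
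Let $m$ be large, $d=m^2$ and $\delta=4^{-m}/(2m)$. The sources are independent and uniform over $\F_{2^d}$, which we identify additively with the input alphabet $\F_2^d$. Given a map $\psi:\F_2^d\times\F_2^d\to\F_2^{m+5}$, put $\phi(x,y)=(x\oplus y,\psi(x,y))$. With probability $1-\delta$ the output is an erasure. Otherwise it is $(\Theta,\Theta\phi(X_1,X_2))$, where $\Theta$ is a fresh uniform binary $m\times(d+m+5)$ matrix. Clearly $R^*\le\delta m$.

Appendix \ref{app:indep} shows that, for a suitable $\psi$, the right side of \eqref{eq:single} is at most $\delta(m+O(\log m))$. This holds for all $\ul U$, and for $\ul V$ in any finite abelian group. The single-letter conditions therefore give at most $(\frac12+o(1))\delta m$.

In Theorem \ref{thm:main} take $w=1$, and let $Q$ be Bernoulli($1/m$). If $Q=0$, put $X_j=S_j$ and $V_j=0$. If $Q=1$, let $V_j$ be independent uniform bits and let $X_j$ be $V_j$ times the $j$th unit vector. In the second case the four values of $\phi$ are distinct, so an unerased output identifies them except with probability at most $6\cdot2^{-m}$. Hence $\alpha\ge\delta/(2m)$.

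Take $\ell_1=\lceil(m+m^{2/3})/((1-1/m)\delta)\rceil$. By Chernoff's bound, at least $m+3$ looks are unerased and have $Q=0$, except with probability $e^{-\Omega(m^{1/3})}$. Their stacked matrices have full column rank except with probability $2^{5-2m}$, and they then reveal $\phi(S_1,S_2)$, hence $Z$. Thus $\rho\le\delta m\,e^{-\Omega(m^{1/3})}<\alpha$, and $R^*\ge d/\ell_1=(1-o(1))\delta m$.
\end{example}

\section{General technique for computing the sum of sources}\label{sec:general}
For some sources it is better to decode separate descriptions than their sum \cite{AH}. We therefore add a layer that the receiver decodes in full.

\begin{definition}
A layered test channel is as in Definition \ref{def:test}, with kernels $p_{U_jV_jX_j|S_j^wQ}$ and looks $O_i=(Z^{i-1},\ul U,Y,Q)$. The quantities $\rho$ and $\rho_\lambda=\rho+(\lambda-\lambda_0)H(Z)$ are computed from these looks.
\end{definition}

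\begin{thm}\label{thm:general}
Fix a layered test channel and $\lambda\ge\lambda_0$. Suppose $r_0,r_1,r_2\ge0$ satisfy \eqref{eq:cover} with $(U_j,V_j,S_j^w,Q)$ in place of the bold variables. Suppose also that, for every $\cJ\subseteq\{1,2\}$, each of the inequalities
\begin{align}
H(U_\cJ|U_{\cJ^c},Z^w,V,Y,Q)&<r_\cJ,\label{eq:G1}\\
H(U_\cJ|U_{\cJ^c},Y,Q)+\rho_\lambda+H(V|\ul U,Z^w,Y,Q)&<r_0+r_\cJ\label{eq:G2}
\end{align}
either holds or has left side zero. Then $\lambda^*\ge\lambda$.
\end{thm}
\begin{IEEEproof}
Use the grid from the proof of Theorem \ref{thm:main}, and apply Lemma \ref{lem:hash} with rates $nr_0,nr_1,nr_2$. The points are conditionally independent given $(\bb S_j,\bb Q)$, so \eqref{eq:cover} holds for the block.

For an index set $\cJ$ not containing $0$, the entropy in the lemma is at most $n$ times the left side of \eqref{eq:G1}. For the set $\cJ\cup\{0\}$, it equals
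\[
H(\bb U_\cJ|\bb U_{\cJ^c},\bb Y,\bb Q)+H(\bb Z|\ul{\bb U},\bb Y,\bb Q)+H(\bb V|\ul{\bb U},\bb Z,\bb Y,\bb Q).
\]
Bound the first and last terms point by point, and the middle term as in \eqref{eq:Zent}. The total is at most $n$ times the left side of \eqref{eq:G2}. Let $b\to\infty$.
\end{IEEEproof}

\begin{remark}
Constant $\ul U$ gives Theorem \ref{thm:main}. Now take $w=\ell_1=\lambda=1$, so that Lemma \ref{lem:hash} applies with $k=n=1$.

To recover \cite[Theorem 2]{PP}, use $(T_j,U_j)$ as the description, with $(U_j,V_j,X_j)$ independent of the source. Set $r_0=\mathcal H$ and $r_j=H(T_j|S_j)+H(U_j)$. Since
\[
H(T_\cJ|T_{\cJ^c})=I(T_\cJ;S_\cJ|T_{\cJ^c})+\sum_{j\in\cJ}H(T_j|S_j),
\]
conditions \eqref{eq:G1}--\eqref{eq:G2} follow from \eqref{eq:L1}--\eqref{eq:L2} and the source constraints. The variable $Q$ provides time sharing.

Constant $\ul V$, with $Z$ a function of $(\ul U,Y,Q)$, gives the hybrid coding condition of \cite{MLK} for this problem. Finally, the proof is unchanged if $Z$ is replaced by a sum $\iota_1(S_1)\oplus\iota_2(S_2)$ in another field, which covers the embeddings of \cite{Sohail}.
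\end{remark}

\appendices
\section{Proof of Lemma \ref{lem:hash}}\label{app:hash}
Decrease each positive $r_i$ slightly. The entropy conditions still hold, and each inequality in \eqref{eq:cover} with positive left side becomes strict. Take $N$ i.i.d.\ copies of the block. Let $h_0$ be a uniformly random linear map on the space of $(\bb S_j^N,\bb V_j^N)$, common to both users. Let $h_j$ be a uniformly random map on the alphabet of $\bb U_j^N$. The three maps are independent, and $h_i$ has a range of size $K_i=2^{Nr_i+O(1)}$, with $K_i=1$ if $r_i=0$. Distinct arguments collide under $h_i$ with probability $1/K_i$. Put
\[
B_j=\big(h_0(\bb S_j^N,\bb V_j^N),\,h_j(\bb U_j^N)\big).
\]
Below, $\epsilon>0$ is small and typicality is strong typicality.

\emph{Decoding.} By linearity, $(B_1,B_2)$ determines $h_i(E_i^N)$ for $i=0,1,2$. Given these and $(\bb Y^N,\bb Q^N)$, the decoder seeks the unique jointly typical triple with the right hashes. Consider competitors that differ from the true triple exactly in the components $\cJ$. If $H(E_\cJ|E_{\cJ^c},\bb Y,\bb Q)=0$, there are none. Otherwise there are at most $2^{N(H(E_\cJ|E_{\cJ^c},\bb Y,\bb Q)+\epsilon)}$, and each has the right hashes with probability $2^{-Nr_\cJ+O(1)}$. So the error probability vanishes.

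\emph{Uniformity.} Fix a typical $(\bb s_j^N,\bb q^N)$. Let $\mu$ be the conditional law of $(\bb U_j^N,\bb V_j^N)$ restricted to jointly typical values. Its total mass $\bar\mu$ tends to one. Let $\mu_h$ be its image under the hashes, and put $K=K_0K_j$. Sort pairs of arguments by the set $\mathcal K$ of positive-rate hashes whose two arguments agree. This gives
\[
\E\Big[K\sum_{b}\big(\mu_h(b)-\bar\mu/K\big)^2\Big]\le\sum_{\mathcal K\ne\emptyset}2^{N(r_{\mathcal K}-H_{\mathcal K}+\epsilon)+O(1)}\to0,
\]
where $H_{\mathcal K}$ is the corresponding entropy in \eqref{eq:cover}. By Cauchy--Schwarz, $B_j$ is asymptotically uniform in total variation given the hashes and $(\bb S_j^N,\bb Q^N)$. The variables $B_1,B_2$ are conditionally independent given the hashes and $(\ul{\bb S}^N,\bb Q^N)$, and the conditional law of $B_j$ does not involve the other source. So the pair is asymptotically uniform and independent of these variables.

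\emph{The code.} Draw the hashes, $\bb Q^N$ and a uniform pair $(B_1,B_2)$ independently, and reveal them to all terminals. Encoder $j$ samples $\bb X_j^N$ from its conditional law given the hashes, $\bb S_j^N$, $\bb Q^N$ and $B_j$, choosing arbitrarily if this law is undefined. Given the shared variables and the sources, the inputs and output have the same law as in the i.i.d.\ experiment. The two experiments are therefore within $o(1)$ in total variation, and the error probability vanishes. Fixing the shared and private randomness gives a deterministic code. Padding gives every ratio below $k/n$ at all large blocklengths.

\section{Proof of Theorem \ref{thm:sparse}}\label{app:sparse}
Assume $I(A;Y)>0$. Fix $\tau,\epsilon\in(0,1)$ and put $L=\log(1/p)$. All asymptotics are as $p\to0$.

\emph{The test channel.} For each nonzero $a\in\cS^d$, take $\lfloor\nu_a/p\rfloor$ positions $i$ and set $a_i=a$. Then $w=O(1/p)$. Let $Q=(F,B,c^w)$ have independent components, with $F$ Bernoulli($\tau$), $B$ uniform on $\cS^d$, and each $c_i$ uniform on $\cS\setminus\{0\}$. If $F=0$, put $V_j=0$ and feed the kernels $p_{X_j|A_j}$ with
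\[
A_1=B\oplus\sum_ic_iS_{1i}a_i,\qquad A_2=\ominus B\oplus\sum_ic_iS_{2i}a_i .
\]
If $F=1$, let $A_j=V_j$ be independent and uniform on $\cS^d$. Then $\alpha=\tau I_u$, where $I_u$ is the mutual information of $p_{Y|A}$ under the uniform input. This channel is not constant, so $\alpha$ is a positive number that does not depend on $p$.

\emph{Information in one look.} Put $T_i=c_iZ_i$ and $A^{(p)}=\sum_iT_ia_i$. The Poisson limit of the binomial law shows that $A^{(p)}\to A$ in distribution. Let $\tilde Y=Y$ if $F=0$, and let $\tilde Y$ be an independent uniform letter otherwise. Because $B$ is uniform, $\tilde Y$ depends on the sources and $c^w$ only through $A^{(p)}$, via the channel $(1-\tau)p_{Y|A}+\tau/|\cY|$. The likelihood ratios of this channel are at most $K=|\cY|/\tau$.

The triple $(c_i,T^{i-1},\tilde Y)$ is a randomized function of $O_i$. Given letter $i$, its law $P_z$ depends only on $z=Z_i$, and $1/K\le P_z/P_0\le K$. Let $\Pi_t$ be the law of $(T^{i-1},\tilde Y)$ given $T_i=t$. For every $z\ne0$,
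\[
D(P_z\|P_0)=\frac1{q-1}\sum_{t\ne0}D(\Pi_t\|\Pi_0)=:\kappa_i\le\log K .
\]
Also, $I(T_i;T^{i-1},\tilde Y)\le\sum_tP(T_i=t)D(\Pi_t\|\Pi_0)=p\kappa_i$. By the chain rule,
\begin{equation}\label{eq:kappa}
p\sum_i\kappa_i\ge I(T^w;\tilde Y)=I(A^{(p)};\tilde Y)\to I(A;\tilde Y).
\end{equation}

\emph{The number of looks.} If $\kappa_i=0$, take $\ell_i=\lceil p^{-2}\rceil$. Such positions contribute $O(p)$ to both $\lambda_0$ and $\rho$. Otherwise take $\ell_i=\lceil(1+2\epsilon)L/\kappa_i\rceil$. Then $\lambda_0=O(1/(pL))$.

For a position with $\kappa_i>0$, declare $Z_i\ne0$ if, for some $z\ne0$, the sum of $\log(P_z/P_0)$ over the $\ell_i$ looks is at least $(1+\epsilon)L$. If $Z_i=0$, this has probability at most $qp^{1+\epsilon}$ by Markov's inequality. If $Z_i=z\ne0$, the sum for $z$ has mean $\ell_i\kappa_i$, which lies between $(1+2\epsilon)L$ and $(1+2\epsilon)L+\log K$. Its variance is $O(\ell_i\kappa_i)$, because $x\log^2x=O(x\ln x-x+1)$ on $[1/K,K]$. By Chebyshev's inequality, a miss has probability $O(1/L)$.

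The test therefore errs with probability $o(p)$, uniformly in $i$. Fano's inequality gives
\[
H(Z_i|O_i^{[\ell_i]})\le h_b(o(p))+p\log q=o(pL).
\]
Hence $\rho=o(1)$, and $\rho<\alpha$ for small $p$. Since $H(Z)\ge pL$, Theorem \ref{thm:main} yields
\[
R^*\ge\lambda_0H(Z)\ge\frac{pL\sum_i\kappa_i}{(1+2\epsilon)L+\log K}.
\]
By \eqref{eq:kappa}, $\liminf R^*\ge I(A;\tilde Y)/(1+2\epsilon)$. Let $\epsilon,\tau\to0$.

\section{Upper bounds for the earlier techniques}
\subsection{Proof of Theorem \ref{thm:binary}(a) and (d)}\label{app:binary}
(a) We show that $\Sigma=2C_u$, working in nats. For $a\in[-1,1]$, let $P_a$ be the output law and $f(a)=I(X;Y)$ when $\E(-1)^X=a$. Write $P_a=P_0(1+au)$. Then $|u|\le1$ and $\E_{P_0}u=0$. Put $s=\E_{P_0}u^2$. We have $D_a:=D(P_a\|P_0)=\E_{P_0}\varphi(au)$, where
\[
\varphi(x)=(1+x)\ln(1+x)-x=x^2\int_0^1\frac{1-t}{1+tx}\,dt .
\]
On $[-1,1]$ the integral lies between $c=2\ln2-1$ and $1$, so $ca^2s\le D_a\le a^2s$. Moreover,
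\[
f(a)=\tfrac{1+a}2D_1+\tfrac{1-a}2D_{-1}-D_a=C_u+a\gamma-D_a,
\]
where $\gamma=(D_1-D_{-1})/2$ satisfies $|\gamma|\le(1-c)s/2$. For independent inputs with $a_j=\E(-1)^{X_j}$,
\[
I(X_1;Y|X_2)=\tfrac{1+a_2}2f(a_1)+\tfrac{1-a_2}2f(-a_1)\le C_u+a_1a_2\gamma-ca_1^2s .
\]
Adding the symmetric bound gives at most $2C_u+(1-3c)|a_1a_2|s$. This is at most $2C_u$, since $c>1/3$. Uniform inputs attain $2C_u$.

Lemma \ref{lem:sep} now gives the first claim. For $p=1/2$ every code has independent inputs, so the same converse gives $R^*\le C_u$. Condition \eqref{eq:PP} with uniform inputs gives $R^*\ge C_u$.

(d) Let bold symbols denote a supersymbol with $k$ source letters, and condition throughout on the time-sharing variable. In hybrid coding, $U_j$ is generated from $\bb S_j$, the input $\bb X_j$ is a function of $(U_j,\bb S_j)$, and $\bb Z$ is a function of $(\ul U,\bb Y)$. The first constraint of \cite[Theorem 2]{MLK} is $I(U_1;\bb S_1|U_2)<I(U_1;\bb Y|U_2)$. It implies $H(U_1|U_2,\bb Y)\le H(U_1|\bb S_1)$. Therefore
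\begin{align*}
kh_b(p)&=I(\bb S_1;U_1,\bb Y|\bb S_2,U_2)\\
&=I(\bb S_1,U_1;\bb Y|\bb S_2,U_2)+H(U_1|\bb Y,\bb S_2,U_2)-H(U_1|\bb S_1)
\le\sum_{t=1}^{n_0}I(X_{1t};Y_t|X_{2t},\bb S_2).
\end{align*}
The same holds with the users exchanged. In particular $kh_b(p)\le n_0\log|\cY|$, so $P(\bb S_1\ne\bb S_2)\le kp\to0$.

Given $\bb S_2=\bb s$, the inputs are independent, and their laws are within $kp$ in total variation of $p_{\bb X_1|\bb S_1=\bb s}$ and $p_{\bb X_2|\bb S_2=\bb s}$. The same is true given $\bb S_1=\bb s$, and both source blocks are uniform. Add the two bounds and use the uniform continuity of mutual information. This gives $2kh_b(p)\le n_0(\Sigma+o(1))$, as required.

\subsection{The bound in Example \ref{ex:ball}}\label{app:ball}
For independent inputs, let $\sigma=H(Y|X_1)+H(Y|X_2)$, so that $\Sigma=\max\sigma$. Let $E$ be the event of no erasure. We claim that
\begin{equation}\label{eq:two}
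\sigma\le2+2P(E)\log|\cY|\qquad\text{and}\qquad\sigma\le\log|\cY|+1+2\E|X| .
\end{equation}
The first bound is immediate. For the second, write $\sigma=H(Y)+I(X_1;X_2|Y)$. The erasure contributes at most $P(E^c)\log(1/P(E^c))\le1$ to the last term. The other outputs contribute at most $H(X_1|X)$, which we bound coordinate by coordinate. Two independent bits with joint pmf $P_{ab}$ have $P_{00}P_{11}=P_{01}P_{10}$. Since $h_b(t)\le2\sqrt{t(1-t)}$, the entropy of one bit given their sum is at most $4\sqrt{P_{01}P_{10}}\le2(P_{01}+P_{10})$. Thus $H(X_1|X)\le2\E|X|$, which proves \eqref{eq:two}.

If $P(|X_1\oplus c|\le r)\le1/2$ for every $c$, then $P(E)\le1/2$ and the first bound suffices. Otherwise fix a $c$ for which this probability exceeds $1/2$. Condition on the indicators of $|X_1\oplus c|\le3r$ and $|X_2\oplus c|\le2r$. This preserves independence and lowers $\sigma$ by at most $2$. There are three cases.
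\begin{itemize}
\item If both events hold, then $|X|\le5r$, and the second bound gives $\log|\cY|+1+10r$.
\item If only the second holds, the output is always erased.
\item If the second fails, then $E$ requires $|X_1\oplus c|>r$, which has probability below $1/2$. The first bound, averaged over the first indicator, gives $2+\log|\cY|$.
\end{itemize}
Hence $\Sigma\le\log|\cY|+10r+4$.

\subsection{The bound in Example \ref{ex:indep}}\label{app:indep}
\emph{Choice of $\psi$.} Form a graph on $\F_2^d\times\F_2^d$ by joining distinct vertices $(x,y)$ and $(x',y')$ when $\phi(x,y')=\phi(x',y)$. We choose $\psi$ so that
\begin{equation}\label{eq:graph}
\text{every set of $t\le2^{m+1}$ vertices spans at most $dt$ edges.}
\end{equation}
Adjacent vertices have the same value of $x\oplus y$, so it suffices to consider sets within one such class. Within a class, different potential edges involve disjoint pairs of arguments of $\psi$. For uniformly random $\psi$ they are therefore present independently, each with probability $2^{-(m+5)}$. There are at most $(et/2d)^{dt}\le t^{dt}$ ways to choose $dt$ edges on $t$ vertices. So \eqref{eq:graph} fails with probability at most
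\[
\sum_{t=1}^{2^{m+1}}2^d\,2^{dt}\,t^{dt}\,2^{-(m+5)dt}\le\sum_{t\ge1}4^{-dt}<1 .
\]

Fix a $\psi$ satisfying \eqref{eq:graph}. Let $0\le a\le m$ be an integer, and let $\mu$ be a subprobability on the vertices with atoms at most $2^{-a}$. Then $\mu$ is a convex combination of measures $2^{-a}1_T$ with $|T|\le2^a$. Applying \eqref{eq:graph} to unions of two such sets gives
\begin{equation}\label{eq:coll}
(\mu\times\mu)\{\text{pairs that are equal or adjacent}\}\le(4d+1)2^{-a}.
\end{equation}

\emph{Reduction.} Let $(V_1,X_1)$ and $(V_2,X_2)$ be independent, with $V_j$ in a finite abelian group written additively. We show that
\begin{equation}\label{eq:goal}
H(V_1)+H(V_2)-2H(V|Y)\le I(\ul X;Y)+O(\delta\log m),
\end{equation}
with an absolute implied constant. Applied conditionally on $\ul U$, this bounds the right side of \eqref{eq:single} by $I(\ul U,\ul X;Y)+O(\delta\log m)\le\delta(m+O(\log m))$.

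The left side of \eqref{eq:goal} equals $2I(V;Y)-\eta$, where $\eta=I(V_1;V)+I(V_2;V)$. Since $I(V;Y)\le\delta m$, we may assume $\eta<2\delta m=4^{-m}$. Put $\Gamma=\Theta\phi(X_1,X_2)$. Then $I(\ul X;Y)=\delta H(\Gamma|\Theta)$ and $I(V;Y)=\delta[H(\Gamma|\Theta)-H(\Gamma|\Theta,V)]$. It remains to prove
\begin{equation}\label{eq:half}
H(\Gamma|\Theta)\le2H(\Gamma|\Theta,V)+O(\log m).
\end{equation}

Let $J_j=\min\{m,\lfloor-\log p_{X_j}(X_j)\rfloor\}$. Given $J_j<m$, the input $X_j$ takes fewer than $2^{J_j+1}$ values. Also $\Gamma$ has only $m$ bits. Hence $H(\Gamma|\Theta)\le\E J_1+\E J_2+O(\log m)$. So \eqref{eq:half} follows once we show $H(\Gamma|\Theta,V)\ge\E J_j-O(\log m)$ for $j=1,2$. The argument is symmetric, and we take $j=1$.

\emph{Two copies with the same sum.} As in entropic sumset theory \cite{Tao}, let $(\ul V',\ul X')$ be a conditionally independent copy of $(\ul V,\ul X)$ given $V$. Put $\Delta=V_1+V_1'-V$, so that $V_2'=V_1-\Delta$ and $V_2=V_1'-\Delta$. We first show that $V_1,V_1',\Delta$ are nearly independent.

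Let $e(v)$ be the total variation distance between the laws of $V-v$ and $V_2$. By Pinsker's inequality, $\varepsilon:=\E e(V_1)\le\sqrt\eta\le2^{-m}$. The law of $(V_1,V_1',V)$ is within $2\varepsilon$ of the product of its marginals. Choose $v_0$ with $e(v_0)\le\varepsilon$. For fixed $v,v'$, consecutive members of the list
\[
V-v-v',\qquad V_2-v',\qquad V-v_0-v',\qquad V_2-v_0
\]
have laws at distances $e(v)$, $e(v_0)$ and $e(v')$. So the law of $(V_1,V_1',\Delta)$ is within $5\varepsilon$ of a product law in which $V_1$ and $V_1'$ keep their marginals.

Under this product law, generate the four inputs through the kernels $p_{X_j|V_j}$, extended arbitrarily to the whole group. Given $\Delta$, the vertices $(X_1,X_2')$ and $(X_1',X_2)$ are then i.i.d., and their first coordinates have law $p_{X_1}$. On $\{J_1=a\}$ their atoms are at most $2^{-a}$. The event $\phi(\ul X)=\phi(\ul X')$ says that these two vertices are equal or adjacent.

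Now apply \eqref{eq:coll} and return to the true law. Distinct values of $\phi$ collide under $\Theta$ with probability $2^{-m}$. With $\Gamma'=\Theta\phi(\ul X')$, we obtain
\[
P(J_1=J_1'=a,\ \Gamma=\Gamma')\le(4d+1)2^{-a}+5\varepsilon+2^{-m}\le(4d+7)2^{-a}.
\]
Multiplying by $2^a$ and summing over $a$ gives
\[
\E\big[2^{J_1}p(\Gamma,J_1|\Theta,V)\big]\le(m+1)(4d+7).
\]
By Jensen's inequality, $H(\Gamma,J_1|\Theta,V)\ge\E J_1-O(\log m)$. Since $H(J_1)\le\log(m+1)$, the required bound follows.

\section*{Concluding remarks}
For correlated sources, Theorem \ref{thm:binary} and Example \ref{ex:ball} show that no refinement of the source code or of the computation channel code can match the new condition while the two remain separate. For independent uniform sources the claim is narrower. There the multi-letter form of \eqref{eq:PP} is tight, as one sees by taking $V_j=S_j^k$ in a good code. Example \ref{ex:indep} shows that its single-letter form can lose half the rate. We have not determined $R^*$ in general, and we have no bounds on the $w$ and $\ell_i$ needed in Theorem \ref{thm:main}. It would be interesting to know whether that theorem is tight for the MACs of Theorem \ref{thm:binary} at a fixed $p<1/2$.

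\end{document}
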